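\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{Im}

\title[Blocks with the same prime divisors]{Blocks of consecutive integers with the same prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s asked whether, for fixed $k\ge \ell\ge 3$, only finitely many pairs of disjoint blocks of $k$ and $\ell$ consecutive positive integers have products with the same prime divisors. We show that the answer is yes whenever $\ell\ge 76$, and also whenever $k$ exceeds an absolute constant. This settles the question for all but finitely many pairs $(k,\ell)$. The recent joint radical inequality of OpenAI confines the solutions to finitely many curves, without saying what these curves are. We determine them by proving two rigidity theorems for Laurent polynomials, which hold with no restriction on the degrees.
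\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
For a positive integer $k$ we put
$$
\Pi_k(X)=(X+1)(X+2)\cdots(X+k).
$$
Two disjoint blocks of consecutive integers can be built from the same primes. In an example due to Tijdeman, the prime divisors of both
$$
19\cdot20\cdot21\cdot22\qquad\text{and}\qquad 54\cdot55\cdot56\cdot57
$$
are $2,3,5,7,11,19$. Erd\H{o}s asked whether such coincidences are sporadic, see~\cite{Erd}, \cite[Section~B35]{Guy} and~\cite{Blo}.

\begin{question}[Erd\H{o}s]
\label{q:E}
Let $k\ge\ell\ge3$ be fixed. Are there only finitely many pairs of integers $n\ge0$ and $m\ge n+k$ such that $\Pi_k(n)$ and $\Pi_\ell(m)$ have the same prime divisors?
\end{question}

Two problems with stronger hypotheses are better understood. In the Erd\H{o}s--Woods problem, $n+i$ and $m+i$ are required to have the same prime divisors for each $i$ separately. It has been studied by Balasubramanian, Shorey and Waldschmidt~\cite{BSW}, and Langevin~\cite{Lan} has deduced from the $abc$ conjecture that three values of $i$ leave only finitely many pairs $n\ne m$. In the second problem the ratio $\Pi_k(n)/\Pi_\ell(m)$ is fixed, so the solutions lie on one explicit curve. Beukers, Shorey and Tijdeman~\cite{BST} have analysed these curves.

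In Question~\ref{q:E}, a prime may change both its position in the block and its exponent. To our knowledge, the question has not been answered for any pair $(k,\ell)$.

A new tool is the joint radical inequality of OpenAI~\cite{OA1}, a case of Vojta's conjecture (see also~\cite{OA2}), which Radomskii~\cite{Rad} has applied to divisors in short intervals. It implies without much work that the solutions lie on finitely many curves. However, it gives no description of these curves and no explicit bound on their degrees, and a single curve could carry infinitely many solutions. Most of this paper is devoted to ruling that out.

This leads to pairs of functions under which two finite sets have the same preimage. For polynomials, Pakovich~\cite{Pak} has classified such pairs when the size of the common preimage is at least the least common multiple of the degrees. That condition can fail here, since the two sets are fixed while the degrees are arbitrary.

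\subsection{Notation}
Throughout, $k\ge\ell\ge3$ are integers and $S$ is a finite set of primes, possibly empty. We denote by $\cN_S(k,\ell)$ the set of pairs $(n,m)$ of nonnegative integers for which $\Pi_k(n)$ and $\Pi_\ell(m)$ have the same prime divisors outside $S$. We call $(n,m)$ \emph{trivial} if
$$
k-\ell\le1\qquad\text{and}\qquad\{m+1,\ldots,m+\ell\}\subseteq\{n+1,\ldots,n+k\}.
$$

The \emph{degree} of a Laurent polynomial is its degree as a rational function. A \emph{$(k,\ell)$-pair} is a pair of nonconstant $x,y\in\C[t,t^{-1}]$ whose polar divisors are proportional and which satisfy
\begin{equation}
\label{eq:share}
x(t)\in\{1,\ldots,k\}\iff y(t)\in\{1,\ldots,\ell\}\qquad(t\in\C^*).
\end{equation}
It is \emph{degenerate} if $x+y$ or $x-y$ is constant.

We write $\rad(n)$ for the product of the primes dividing $n$, and $h(a/b)=\log\max\{|a|,|b|\}$ for the height of a reduced fraction. The open disc with centre $a$ and radius $R$ is $D(a,R)$. The relations $U\ll V$ and $U=O(V)$ both mean that $|U|\le cV$ for some constant $c$. This constant may depend on $k,\ell,S$ in Section~\ref{sec:curves} and is absolute elsewhere.

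\subsection{Results}
We begin with a description of the solutions that is valid for all lengths.

\begin{theorem}
\label{thm:1}
Given $k\ge\ell\ge3$ and $S$, there is a finite, possibly empty, collection of nondegenerate $(k,\ell)$-pairs with the following property. All but finitely many nontrivial elements of $\cN_S(k,\ell)$ have the form $(-x(t),-y(t))$, where $(x,y)$ is in the collection and $t\in\C^*$.
\end{theorem}

The next two theorems show that the collection is usually empty. The first one treats two long blocks.

\begin{theorem}
\label{thm:2}
If $k\ge\ell\ge3$ and
\begin{equation}
\label{eq:cond}
\frac{35}{k-1}+\frac{39}{\ell-1}<1,
\end{equation}
in particular if $\ell\ge76$, then every $(k,\ell)$-pair is degenerate.
\end{theorem}

The second one treats a long block and a short one.

\begin{theorem}
\label{thm:3}
For every $\ell\ge3$ there is a number $k_0(\ell)$ such that no $(k,\ell)$-pair exists for $k\ge k_0(\ell)$.
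\end{theorem}

Taking $k_0$ to be the largest of $k_0(3),\ldots,k_0(75)$, we obtain our main result.

\begin{cor}
\label{cor:main}
There is an absolute constant $k_0$ with the following property. If $k\ge\ell\ge3$, and either $\ell\ge76$ or $k\ge k_0$, then $\cN_S(k,\ell)$ has only finitely many nontrivial elements for every $S$. In particular, Question~\ref{q:E} has an affirmative answer for all but finitely many pairs $(k,\ell)$.
\end{cor}

The corollary allows the blocks to overlap and to come in either order. The trivial elements have to be set aside: for $k=\ell+1$ we get infinitely many of them by taking $m=n$ with $n+k$ a power of $2$.

Choosing $k=\ell$ and letting $S$ consist of the primes up to $k$, we also obtain the following.

\begin{cor}
For each $k\ge76$, there are only finitely many pairs $m>n\ge k$ such that $\binom nk$ and $\binom mk$ have the same prime divisors.
\end{cor}

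\begin{remark}
We fall short of a complete answer to Question~\ref{q:E}. For finitely many pairs $(k,\ell)$, including $(3,3)$ and $(4,4)$, we prove only Theorem~\ref{thm:1}. Some condition on the lengths is needed in Theorem~\ref{thm:2}: with $t=e^{i\vartheta}$, the functions $2+\cos\vartheta$ and $2+\sin\vartheta$ form a nondegenerate $(3,3)$-pair, although it yields only finitely many integer points. The constant $k_0$ is effectively computable, but we obtain no bound on the size of the solutions.
\end{remark}

\subsection{Underlying techniques}
Theorem~\ref{thm:1} rests on the joint radical inequality, which is recent and which we quote without proof as Lemma~\ref{lem:JR}. We combine it with Belyi maps, in the way that Elkies~\cite{Elk}, Langevin~\cite{Lan} and Granville~\cite{Gra} use the $abc$ conjecture, and then apply the theorem of Siegel and Mahler.

Theorems~\ref{thm:2} and~\ref{thm:3} do not depend on Lemma~\ref{lem:JR}. In both proofs we join many pairs of points by paths along which a certain Laurent polynomial is almost constant. Each such link uses up a critical point, and we find more links than there are critical points. For Theorem~\ref{thm:2}, the links come from Koebe's distortion theorems.

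For Theorem~\ref{thm:3}, they come from Schottky's theorem and the fact that the equilibrium measure of an interval is not uniform. The argument reaches down to $\ell=3$ because $3<\pi$.

\section{Proof of Theorem~\ref{thm:1}}
\label{sec:curves}

\subsection{Tools}
We need the joint radical inequality~\cite{OA1} only for two rational numbers. We state it as in~\cite[Eq.~(1.2)]{Rad}, with $r=2$.

\begin{lemma}
\label{lem:JR}
For every rational $\eta\in(0,1)$ there are a nonzero polynomial $P\in\Q[T_1,T_2]$ and a constant $C_0$ such that
$$
(1-\eta)\bigl(h(z_1)+h(z_2)\bigr)\le\sum_p\log p+C_0
$$
for all $z_1,z_2\in\Q\setminus\{0,1\}$ with $P(z_1,z_2)\ne0$. Here $p$ runs over the primes dividing the numerator or the denominator of at least one of $z_1$, $1-z_1$, $z_2$, $1-z_2$, and each prime is counted once.
\end{lemma}

We also use the theorem of Siegel and Mahler, see~\cite[Chapter~7]{Ser}.

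\begin{lemma}
\label{lem:SM}
Let $C$ be a smooth, projective, geometrically irreducible curve over $\Q$, let $f\in\Q(C)$ be nonconstant, and let $S'$ be a finite set of primes. If $f$ takes $S'$-integral values at infinitely many points of $C(\Q)$, then $C$ has genus $0$ and $f$ has at most two poles in $C(\C)$.
\end{lemma}

\subsection{Reduction to curves}

\begin{lemma}
\label{lem:nondense}
The set $\cN_S(k,\ell)$ is contained in a finite union of plane curves defined over $\Q$.
\end{lemma}

\begin{proof}
By Belyi's construction~\cite{Bel}, there is a nonconstant $\beta_1\in\Q(X)$ which maps $-1,\ldots,-k,\infty$ and all of its own critical points into $\{0,1,\infty\}$. Let $D_1$ be its degree. By the Riemann--Hurwitz formula, the preimage of $\{0,1,\infty\}$ has $D_1+2$ points, one of which is $\infty$.

Write $\beta_1=U/V$, where $U,V\in\Z[X]$ have no common root. Then $UV(V-U)$ has exactly $D_1+1$ distinct roots, and these include the roots of $\Pi_k$. Hence $UV(V-U)$ divides $c(\Pi_kW_1)^j$ in $\Z[X]$, for some positive integers $c,j$ and some $W_1\in\Z[X]$ of degree $D_1+1-k$. For large $n$ we have
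$$
h(\beta_1(n))=D_1\log n+O(1),
$$
and every prime dividing the numerator or the denominator of $\beta_1(n)$ or $1-\beta_1(n)$ divides the nonzero integer $c\,\Pi_k(n)W_1(n)$. We define $\beta_2$, $D_2$ and $W_2$ in the same way, with $\ell$ in place of $k$.

Apply Lemma~\ref{lem:JR} with $\eta=1/(4\max\{D_1,D_2\})$. If $n$ and $m$ are large and $P(\beta_1(n),\beta_2(m))\ne0$, then, after moving the contributions of $W_1(n)$ and $W_2(m)$ to the left, we get
$$
\left(k-\frac54\right)\log n+\left(\ell-\frac54\right)\log m\le\log\rad\bigl(\Pi_k(n)\Pi_\ell(m)\bigr)+O(1).
$$
On the other hand, for $(n,m)\in\cN_S(k,\ell)$,
$$
\rad\bigl(\Pi_k(n)\Pi_\ell(m)\bigr)\ll\min\{n^k,m^\ell\}\le n^{k/2}m^{\ell/2}.
$$
As $k,\ell\ge3$, the two inequalities give $nm\ll1$.

Thus every element of $\cN_S(k,\ell)$ lies either on one of finitely many horizontal and vertical lines, or on the zero set of $P(\beta_1(X),\beta_2(Y))$. This rational function is nonzero because $\beta_1(X)$ and $\beta_2(Y)$ are algebraically independent.
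\end{proof}

\subsection{Concluding the proof}
By Lemma~\ref{lem:nondense}, it suffices to consider a plane curve, irreducible over $\Q$, which contains infinitely many elements of $\cN_S(k,\ell)$. Having infinitely many rational points, it is geometrically irreducible. Let $C$ be its smooth projective model. After discarding finitely many of the given elements, we regard them as points of $C(\Q)$ and call them \emph{solutions}.

Let $x,y\in\Q(C)$ be the negatives of the coordinate functions. Neither is constant. Indeed, otherwise infinitely many pairs of consecutive integers would be composed of a fixed finite set of primes, contrary to St{\o}rmer's theorem. Put
$$
\Phi=\Pi_k(-x)\qquad\text{and}\qquad\Psi=\Pi_\ell(-y).
$$
Let $\Sigma_0\subset C(\C)$ be the set of points at which $x$ or $y$ has a pole. Let $\Sigma$ consist of $\Sigma_0$ and the points at which exactly one of $\Phi$ and $\Psi$ vanishes. We claim that
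\begin{equation}
\label{eq:two}
C\text{ has genus }0\qquad\text{and}\qquad\#\Sigma\le2.
\end{equation}

Let $\cO$ be the Dedekind ring of functions in $\Q(C)$ with no poles outside $\Sigma_0$. It is the integral closure of $\Q[x,y]$. Every element of $\cO$ therefore has a nonzero integer multiple which is integral over $\Z[x,y]$, so its values at the solutions have bounded denominators.

Write $\Phi\cO=\mathfrak a\mathfrak b$, where $\mathfrak a$ contains a power $\Psi^j$ and $\mathfrak b$ is coprime to $\Psi$. Choose $b\in\mathfrak b$ and $g\in\cO$ with $b+g\Psi=1$. Then $b\Psi^j/\Phi\in\cO$. Take a finite set $S'\supseteq S$ such that $b$, $g$ and $b\Psi^j/\Phi$ are $S'$-integral at all solutions.

Now evaluate these functions at a solution, and let $p\notin S'$. If $p\nmid\Phi$, then $\Psi^j/\Phi$ is $p$-integral. If $p\mid\Phi$, then $p\mid\Psi$, so $b$ is a $p$-adic unit, and again $\Psi^j/\Phi$ is $p$-integral. The same reasoning applies with $\Phi$ and $\Psi$ interchanged. After enlarging $j$ and $S'$, the four functions
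$$
x,\qquad y,\qquad\Psi^j/\Phi,\qquad\Phi^j/\Psi
$$
are thus $S'$-integral at all solutions. Every point of $\Sigma$ is a pole of one of them, so a suitable linear combination with integer coefficients has a pole at every point of $\Sigma$. Lemma~\ref{lem:SM} now gives~\eqref{eq:two}.

Choose a coordinate $t$ on $C(\C)$ with $\Sigma\subseteq\{0,\infty\}$. Then $x$ and $y$ are Laurent polynomials in $t$ satisfying~\eqref{eq:share}.

We check that their polar divisors are proportional. This is clear if $\#\Sigma_0=1$. It is also clear if $\Sigma_0$ consists of two points conjugate over $\Q$, since each of $x,y$ then has the same order at both. If $\Sigma_0$ consisted of two rational points, then $\cO$ would contain a nonconstant unit. Its values at the solutions would have bounded numerators and denominators, which is impossible as there are infinitely many solutions. Hence $(x,y)$ is a $(k,\ell)$-pair.

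It remains to show that a degenerate pair gives only trivial solutions. The sum $x+y$ cannot be constant, since $n,m\ge0$. If $x-y=c$, then $m=n+c$ for all solutions. Each element of the symmetric difference of $\{1,\ldots,k\}$ and $\{c+1,\ldots,c+\ell\}$ is the value of $x$ at a point of $\Sigma\setminus\Sigma_0$. By~\eqref{eq:two} there is at most one such element, so the solutions are trivial.
\qed

\section{Proof of Theorem~\ref{thm:2}}

\subsection{Counting components}
Let $v$ be a nonconstant Laurent polynomial, viewed as a map of the Riemann sphere. For a disc $D\subset\C$, we refer to the connected components of $v^{-1}(D)$ as the \emph{components of $v$ over $D$}. We write $\deg U$ for the degree of the proper map $v\colon U\to D$. We call $U$ \emph{regular} if $\deg U=1$ and $U\subset\C^*$.

The following lemma is an elementary version of the counting of islands in Ahlfors's theory of covering surfaces.

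\begin{lemma}
\label{lem:count}
Let $v$ have degree $\delta$, and let $2R$ be a positive integer.
\begin{itemize}
\item[(i)] A set of $j$ complex numbers has at least $(j-1)\delta$ and at most $j\delta$ preimages in $\C^*$.
\item[(ii)] The sum of $\deg U$ over all nonregular components $U$ of $v$ over the discs $D(a,R)$, $a\in\Z$, is at most $4R\delta$.
\item[(iii)] The sum of $\deg U-1$ over all components $U$ of $v$ over the discs $D(a,1/2)$, $a\in\Z$, is at most $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Give each point of the sphere which is not a pole of $v$ a weight equal to its local degree minus $1$. If one of $0,\infty$ is not a pole, increase its weight by $1$. By the Riemann--Hurwitz formula, the total weight is $\delta$, whether $v$ has one pole or two.

The number of preimages of $a\in\C$ in $\C^*$ equals $\delta$ minus the weight of the fibre over $a$. This proves~(i).

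Let $w(U)$ be the total weight in a component $U$. Since $U$ has Euler characteristic at most $1$, the Riemann--Hurwitz formula gives $\deg U-1\le w(U)$. The discs in~(iii) are disjoint, so (iii) follows. If $U$ is not regular, then $w(U)\ge1$, and hence $\deg U\le2w(U)$. A complex number lies in at most $2R$ of the discs $D(a,R)$, which proves~(ii).
\end{proof}

For the rest of the paper, $(x,y)$ is a $(k,\ell)$-pair. We put $d_1=\deg x$ and $d_2=\deg y$. We denote by $\cZ\subset\C^*$ the set described by either side of~\eqref{eq:share}, and put $N=\#\cZ$. By Lemma~\ref{lem:count}(i),
\begin{equation}
\label{eq:N}
(k-1)d_1\le N\le kd_1\qquad\text{and}\qquad(\ell-1)d_2\le N\le\ell d_2.
\end{equation}

\subsection{Neighbouring points}
Let $F(w)=\sum_{j\ge0}c_jw^j$ be univalent in $D(0,R)$. For $|w|=r<R$, Koebe's growth and distortion theorems~\cite[Chapter~2]{Dur} give
\begin{gather}
\frac{|c_1|r}{(1+r/R)^2}\le|F(w)-c_0|\le\frac{|c_1|r}{(1-r/R)^2},\label{eq:growth}\\
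|F'(w)|\ge|c_1|\frac{1-r/R}{(1+r/R)^3}.\label{eq:dist}
\end{gather}
In particular, $F(D(0,r))$ contains the disc about $c_0$ whose radius is the left side of~\eqref{eq:growth}. We also have $|c_j|\le j|c_1|R^{1-j}$ for $j\ge1$, by de Branges's theorem~\cite{dB}.

\begin{lemma}
\label{lem:link}
Let $R=17/2$. Let $z\in\cZ$ satisfy $a=x(z)<k$ and $b=y(z)<\ell$. Suppose that $z$ lies in a regular component of $x$ over $D(a,R)$ and in a regular component of $y$ over $D(b,R)$. Then, for $v=y-x$ or for $v=y+x$, there is a path from $z$ to a point $z'\ne z$ with $v(z')=v(z)$, along which $|v-v(z)|<1/2$.
\end{lemma}

\begin{proof}
There are univalent maps $F,G\colon D(0,R)\to\C^*$ with
$$
F(0)=G(0)=z,\qquad x(F(w))=a+w,\qquad y(G(w))=b+w.
$$
The argument is symmetric in $x$ and $y$, so we may assume that $|F'(0)|\le|G'(0)|$. Put $\gamma=|G'(0)|$.

The point $z'=F(1)$ is in $\cZ$, because $a+1\le k$. By~\eqref{eq:growth},
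$$
|z'-z|\le\frac{289}{225}\gamma<\frac{578}{441}\gamma=\frac{2\gamma}{(1+2/R)^2}.
$$
Hence $z'=G(\varepsilon)$ for some $\varepsilon$ with $0<|\varepsilon|<2$. Since $y(z')=b+\varepsilon$ is an integer, we have $\varepsilon=\pm1$.

Let $0\le w\le1$. From $0\le w-w^j\le(j-1)/4$ and the bound on the coefficients, we obtain
$$
|F(w)-z-w(z'-z)|\le\frac\gamma4\sum_{j\ge2}j(j-1)R^{1-j}=\frac{289}{3375}\gamma.
$$
The same bound holds with $G(\varepsilon w)$ in place of $F(w)$. Therefore
\begin{equation}
\label{eq:close}
|F(w)-G(\varepsilon w)|<0.18\gamma.
\end{equation}

By~\eqref{eq:dist}, we have $|G'(\varepsilon w)|>0.63\gamma$. Applying~\eqref{eq:growth} to $G$ in $D(\varepsilon w,15/2)$, we see that $G(D(\varepsilon w,1/2))$ contains the disc about $G(\varepsilon w)$ of radius
$$
0.63\gamma\cdot\frac12\cdot\left(\frac{15}{16}\right)^2>0.27\gamma.
$$
In view of~\eqref{eq:close}, we can write $F(w)=G(w')$ with $|w'-\varepsilon w|<1/2$. For $v=y-\varepsilon x$, this gives
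$$
|v(F(w))-v(z)|=|w'-\varepsilon w|<1/2.
$$
Finally, $v(z')=b+\varepsilon-\varepsilon(a+1)=v(z)$, so $F([0,1])$ is the required path.
\end{proof}

\subsection{Concluding the proof}
Suppose that $y-x$ and $y+x$ are both nonconstant. Their degrees are at most $\max\{d_1,d_2\}$, since the polar divisors of $x$ and $y$ are proportional.

By Lemma~\ref{lem:count}(ii), at most $34(d_1+d_2)$ points of $\cZ$ fail one of the regularity hypotheses of Lemma~\ref{lem:link}. At most $d_1+d_2$ points have $x(z)=k$ or $y(z)=\ell$.

For each remaining point $z$, Lemma~\ref{lem:link} provides $v=y\pm x$ such that $z$ lies in a component $U$ of $v$ over $D(v(z),1/2)$ with $\deg U\ge2$. As $v$ is integer-valued on $\cZ$, such a component contains at most $\deg U\le2(\deg U-1)$ points of $\cZ$. By Lemma~\ref{lem:count}(iii), each choice of sign accounts for at most $2\max\{d_1,d_2\}$ points. Using~\eqref{eq:N} and $k\ge\ell$, we arrive at
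$$
N\le35(d_1+d_2)+4\max\{d_1,d_2\}\le\left(\frac{35}{k-1}+\frac{39}{\ell-1}\right)N.
$$
Since $N>0$, this contradicts~\eqref{eq:cond}.
\qed

\section{Proof of Theorem~\ref{thm:3}}

\subsection{Tools}
We refer to~\cite{Ran} for potential theory. By the Riesz measure of a subharmonic function $H$ we mean $\Delta H/(2\pi)$. Our first lemma is a simple case of the boundary Harnack principle.

\begin{lemma}
\label{lem:Har}
Let $H\ge0$ be continuous on the closure of $D(0,2R)$, zero on the real diameter, and harmonic in the two open half-discs. Then $H$ is subharmonic in $D(0,2R)$, and its Riesz measure $\sigma$ satisfies
$$
\sup_{D(0,R)}H\ll\sigma([-R,R]).
$$
\end{lemma}

\begin{proof}
The sub-mean value inequality is clear. By scaling, we may assume that $2R=1$. Poisson's formula, applied to the odd extension of $H$ from the upper half-disc, gives
$$
H(w)=\frac{2(1-|w|^2)\im w}{\pi}\int_0^\pi\frac{H(e^{i\vartheta})\sin\vartheta}{|e^{i\vartheta}-w|^2\,|e^{-i\vartheta}-w|^2}\,d\vartheta
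$$
for $\im w>0$. Thus any two values of $H(w)/\im w$ with $|w|\le1/2$ and $\im w>0$ are within an absolute constant factor of each other. The same holds in the lower half-disc. The density of $\sigma$ on the diameter is $1/(2\pi)$ times the sum of the two one-sided limits of $H(w)/|\im w|$, and the result follows.
\end{proof}

The second lemma is a local form of Carlson's theorem.

\begin{lemma}
\label{lem:Car}
Let $R\ge4$ be an integer. Suppose that $q$ is holomorphic in $D(0,R)$, vanishes at the integers of this disc, and satisfies $|q(w)|\le e^{3.1|\im w|}$. Then $q(w)\ll1/R$ for $0\le w\le1$.
\end{lemma}

\begin{proof}
On the circle $|\zeta|=R-1/2$ we have $|\sin\pi\zeta|\gg e^{\pi|\im\zeta|}$. Cauchy's formula for the holomorphic function $q(\zeta)/\sin\pi\zeta$ therefore gives
$$
q(w)\ll\frac1R\int_{|\zeta|=R-1/2}e^{-(\pi-3.1)|\im\zeta|}\,|d\zeta|\ll\frac1R.
$$
\end{proof}

\subsection{A global upper bound}
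We fix $\ell\ge3$ and suppose that a $(k,\ell)$-pair exists with $k$ large. Below, $o(1)$ denotes a quantity which tends to $0$ as $k\to\infty$, uniformly in the pair. Put
$$
s=\prod_{b=1}^{\ell}(y-b).
$$

Let $1\le a\le k$, and let $U$ be a regular component of $x$ over $D(a,1)$. We view $y$ on $U$ as a holomorphic function of $x\in D(a,1)$. By~\eqref{eq:share}, it takes a value from $\{1,\ldots,\ell\}$ at the centre and nowhere else. It therefore omits $\ell-1\ge2$ of these values. By Schottky's theorem, there is a number $M$, depending only on $\ell$, such that
\begin{equation}
\label{eq:Sch}
\log|s|\le M
\end{equation}
on the arc of $U$ which lies over $[a-1/2,a+1/2]$. Let $K$ be the union of these arcs over all such $a$ and $U$. It is a subset of
$$
K_0=x^{-1}(I),\qquad\text{where}\quad I=[1/2,k+1/2],
$$
and it is nonempty for $k>4$ by Lemma~\ref{lem:count}(ii).

Let $g$ be the Green function of the complement of $I$ with pole at infinity, extended by zero to $I$. Put $G_0=g\circ x$. The Riesz measure $\nu_0$ of $G_0$ is the pullback by $x$ of the arcsine probability measure on $I$. The arcsine measure of an interval of length $1$ is $O(k^{-1/2})$. Hence Lemma~\ref{lem:count}(ii), with radius $1$, gives
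\begin{equation}
\label{eq:hole}
\nu_0(K_0\setminus K)\ll d_1k^{-1/2}.
\end{equation}

We have no bound for $s$ on $K_0\setminus K$, so we use the analogue of $G_0$ for the smaller set $K$. Let $G\ge0$ be the function which is continuous away from the poles of $x$, vanishes on $K$, is harmonic away from $K$ and these poles, and differs from $\log|x|$ by a bounded amount near each pole. It exists, as a sum of multiples of Green functions, because $K$ is a finite union of arcs. Away from the poles it is subharmonic, with a Riesz measure $\nu$ supported on $K$.

The polar divisors of $x$ and $y$ are proportional, so $\log|s|-(\ell d_2/d_1)G$ extends subharmonically to the complement of $K$ in the sphere. By~\eqref{eq:Sch} and the maximum principle,
\begin{equation}
\label{eq:BW}
\log|s|\le M+\frac{\ell d_2}{d_1}(G_0+H),\qquad\text{where}\quad H=G-G_0.
\end{equation}

The function $H$ extends continuously to the sphere. It is superharmonic outside $K$ and zero on $K$, so $H\ge0$. Near an interior point of one of the arcs forming $K$, the sets $K$ and $K_0$ coincide. There $H$ is nonnegative, zero on the arc and harmonic off it, so it is subharmonic. The endpoints of the arcs carry no mass, since $G$ and $G_0$ are finite at them. Thus the restriction $\sigma$ of $\nu-\nu_0$ to $K$ is a nonnegative measure. Moreover, $\nu-\nu_0=\Delta H/(2\pi)$ has total mass zero on the sphere. By~\eqref{eq:hole},
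\begin{equation}
\label{eq:sigma}
\sigma(K)=\nu_0(K_0\setminus K)\ll d_1k^{-1/2}.
\end{equation}

\subsection{The middle of the interval}
We put
$$
u=\frac{2\ell d_2}{3kd_1}\qquad\text{and}\qquad f=1.1-u.
$$
By~\eqref{eq:N} and $\ell\ge3$,
$$
(k-1)d_1\le\ell d_2\le\frac{\ell}{\ell-1}N\le\frac32kd_1.
$$
For $k\ge100$ we thus have $0.66\le u\le1$ and $0.1\le f\le0.44$. In this range $u^2+f^2\le1.01$, and so
\begin{equation}
\label{eq:type}
\frac{3u}{\sqrt{1-f^2}}\le\frac{3u}{\sqrt{u^2-0.01}}<3.05.
\end{equation}

Let $R\ge4$ be an integer, to be chosen in terms of $\ell$ alone. Let $\cZ_1$ be the set of $z\in\cZ$ such that $a=x(z)$ satisfies
\begin{equation}
\label{eq:mid}
|2a-k-1|\le fk
\end{equation}
and $z$ lies in a regular component of $x$ over $D(a,2R+2)$. Parts~(i) and~(ii) of Lemma~\ref{lem:count} show that
$$
\#\cZ_1\ge(f+o(1))kd_1.
$$

For $z\in\cZ_1$, let $F_z\colon D(0,2R+2)\to\C^*$ be the univalent map with $F_z(0)=z$ and $x(F_z(w))=a+w$. If $k$ is large, then for every integer $j$ with $|j|\le2R+1$ we have $1\le a+j\le k$, and $F_z(D(j,1))$ is a regular component of $x$ over $D(a+j,1)$. Hence $F_z(j)\in\cZ$ for these $j$, and $F_z([-2R,2R])\subseteq K$. Nonreal points of the disc are mapped outside $K_0$. Lemma~\ref{lem:Har} therefore applies to $H\circ F_z$ and gives
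$$
\sup_{D(0,R)}H\circ F_z\ll\sigma\bigl(F_z([-R,R])\bigr).
$$

Distinct points $z\in\cZ_1$ with the same value of $a$ lie in disjoint components. So each point of $K$ belongs to at most $2R+1$ of the arcs $F_z([-R,R])$. Using~\eqref{eq:sigma} and $\ell d_2/d_1\le3k/2$, we deduce that
$$
\sum_{z\in\cZ_1}\frac{\ell d_2}{d_1}\sup_{D(0,R)}H\circ F_z\ll Rd_1k^{1/2}.
$$
Let $\cZ_2$ be the set of $z\in\cZ_1$ whose term in this sum is at most $1$. Then
\begin{equation}
\label{eq:Z2}
\#\cZ_2\ge(f+o(1))kd_1.
\end{equation}

We next bound $G_0$. For $z\in\cZ_2$ and $|w|<R$ we have
$$
G_0(F_z(w))=|\im\arccos\xi|,\qquad\text{where}\quad\xi=\frac{2(a+w)-k-1}{k}.
$$
By~\eqref{eq:mid}, $|\xi|\le f+2R/k$. In the unit disc, the function $\arccos\xi$ is real on the real axis, and its derivative has modulus at most $(1-|\xi|^2)^{-1/2}$. Since $\ell d_2/d_1=3uk/2$, it follows from~\eqref{eq:type} that, for large $k$,
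$$
\frac{\ell d_2}{d_1}G_0(F_z(w))\le\left(\frac{3u}{\sqrt{1-f^2}}+o(1)\right)|\im w|\le3.1|\im w|.
$$
Inserting both bounds into~\eqref{eq:BW}, we obtain
$$
|s(F_z(w))|\le e^{M+1}e^{3.1|\im w|}\qquad(z\in\cZ_2,\ |w|<R).
$$
The function $s\circ F_z$ vanishes at the integers of $D(0,R)$. By Lemma~\ref{lem:Car}, we can choose $R$, depending only on $\ell$, so that
\begin{equation}
\label{eq:small}
|s(F_z(w))|<2^{-\ell}\qquad(z\in\cZ_2,\ 0\le w\le1).
\end{equation}

\subsection{Concluding the proof}
Let $L$ be the total number of components of $y$ over the disjoint discs $D(b,1/2)$, $b=1,\ldots,\ell$. Their degrees add up to $\ell d_2$, so Lemma~\ref{lem:count}(iii) gives
\begin{equation}
\label{eq:L}
L\ge(\ell-1)d_2\ge\frac23\ell d_2=ukd_1.
\end{equation}

Each of these components contains a preimage of the centre of its disc. At most one of $0,\infty$ is not a pole of $y$, so all the components, with at most one exception, meet $\cZ$.

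Let $z\in\cZ_2$. By~\eqref{eq:small}, at every point of the path $F_z([0,1])$ the value of $y$ lies in one of the discs $D(b,1/2)$. Hence $z$ lies in the same component as the point $F_z(1)\in\cZ$, at which $x$ takes the value $x(z)+1$.

In each component that meets $\cZ$, choose a point of $\cZ$ at which $x$ is largest. We have just seen that this point is not in $\cZ_2$. Therefore, by~\eqref{eq:N} and~\eqref{eq:Z2},
$$
L\le N-\#\cZ_2+1\le(1-f+o(1))kd_1=(u-0.1+o(1))kd_1.
$$
This contradicts~\eqref{eq:L} once $k$ is large enough in terms of $\ell$.
\qed

\end{document}
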